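\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\p}{\partial}
\newcommand{\tM}{\widetilde M}

\begin{document}
\title[The range of the attenuated ray transform]{A short proof of the range
characterization for the attenuated geodesic ray transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Assylbekov, Monard and Uhlmann that
describes the range of the attenuated geodesic X-ray transform over pairs of
one-forms and functions on a simple surface. The attenuation may be
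complex-valued. Preimages under the boundary operator are built by truncating
Fourier series and multiplying solutions of transport equations. The only
transform whose injectivity and normal operator are used is the unattenuated
one on functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a {\em simple} surface: compact, connected, oriented and
non-trapping, with strictly convex boundary and no conjugate points. We write
$SM$ for its unit tangent bundle, $\p_+SM$ for the inward or tangential unit
vectors over $\p M$, and
$\varphi_t(x,v)=(\gamma_{x,v}(t),\dot\gamma_{x,v}(t))$ for the geodesic flow,
with generator $X$ and exit time $\tau$. Functions and forms are
complex-valued, and smooth means smooth up to the boundary. Given
$a\in C^\infty(M)$, the {\em attenuated geodesic ray transform} of
$F\in C^\infty(SM)$ is
\[
 I_aF(x,v)=\int_0^{\tau(x,v)}F(\varphi_t(x,v))
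 \exp\Big(\int_0^ta(\gamma_{x,v}(s))\,ds\Big)\,dt,\qquad (x,v)\in\p_+SM.
\]
We are concerned with the range of $I_a$ over integrands
$F(x,v)=\beta_x(v)+f(x)$, where $\beta$ is a one-form and $f$ is a function.

For $a=0$, Pestov and Uhlmann \cite{PU2} identified this range with that of a
boundary operator made of the scattering relation and the fiberwise Hilbert
transform. Unitary connections were treated by Paternain, Salo and Uhlmann
\cite{PSU3}, and scalar attenuations by Assylbekov, Monard and Uhlmann
\cite{AMU}. In each case, the difficulty is to produce enough smooth solutions
of the homogeneous transport equation.

In \cite{AMU}, these solutions come from the surjectivity of the adjoint
transform onto so-called $a$-solenoidal pairs. The proof requires compactly
supported extensions of such pairs, a parametrix for a pseudodifferential
system that is elliptic only modulo gauge, a duality argument, and the
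injectivity theorem of Salo and Uhlmann \cite{SU} for $I_a$. That theorem in
turn uses holomorphic integrating factors, which are obtained in \cite{SU}
from a pseudodifferential analysis of the transform on one-forms. The gauge
can be avoided by prescribing two consecutive Fourier modes, as Ainsworth and
Assylbekov \cite{AA} do for unitary connections and Higgs fields, or by
solving transport equations among fiberwise holomorphic functions, as Bohr and
Paternain \cite{BP} do for matrix attenuations. Both methods still rest on the
injectivity of attenuated transforms and on the analysis of their normal
operators.

The proof below uses none of these results. It starts from the fact that a
smooth first integral of the geodesic flow can have any prescribed fiber
average \cite{PU1}, whose short proof we include. The remaining steps are
algebraic, apart from the Hodge decomposition on a disc.

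Two of the devices we use are borrowed. The passage from first integrals to
holomorphic solutions of $Xu=F$, for a one-form $F$, is the construction of
integrating factors in \cite{PSU1,PSU2}; see also \cite{PSU4}. A power of
$e^{i\theta}$, corrected by such a factor, is used in \cite{PSU2} to shift
Fourier degrees in a uniqueness proof, and a related shift appears in
\cite[Lemma 5.6]{PSU3}. Our observation is that this multiplier commutes with
$X$ and reverses parity, so that solvability for odd right-hand sides gives
solvability for all right-hand sides and all attenuations. A preimage under
the boundary operator can then be written down directly.

\section{Statements of main results}\label{sec:main}

For a smooth one-form $\beta$ and $f\in C^\infty(M)$, put
$\cI_a[\beta,f]:=I_a(\beta+f)$, and let $I_a^0f:=\cI_a[0,f]$ and
$I_a^1\beta:=\cI_a[\beta,0]$. For $w\in C^\infty(\p_+SM)$, let
$w^\sharp\in C(SM)$ be obtained by solving
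\[
 (X+a)w^\sharp=0,\qquad w^\sharp|_{\p_+SM}=w
\]
along geodesics. Following \cite{AMU}, set $Q_aw:=w^\sharp|_{\p SM}$ and
\[
 \cS_a^\infty(\p_+SM):=\{w\in C^\infty(\p_+SM):\ Q_aw\in C^\infty(\p SM)\}.
\]
With $\alpha(x,v):=\varphi_{\tau(x,v)}(x,v)$ the scattering relation, define
for $\psi\in C(\p SM)$
\[
 B_a\psi(x,v):=\exp\Big(\int_0^{\tau(x,v)}a(\gamma_{x,v}(t))\,dt\Big)
 \psi(\alpha(x,v))-\psi(x,v),\qquad (x,v)\in\p_+SM.
\]
The boundary operator is $P_a:=B_aHQ_a$, acting on $\cS_a^\infty(\p_+SM)$,
where $H$ is the fiberwise Hilbert transform (see Section \ref{sec:fourier}).
The main theorem is \cite[Theorem 2.1]{AMU}, which is stated there for real
$a$.

\begin{Theorem}\label{main}
Let $(M,g)$ be a simple surface and $a\in C^\infty(M,\C)$. Then the range of
$\cI_a$ over smooth pairs equals $P_a\big(\cS_a^\infty(\p_+SM)\big)$.
\end{Theorem}

The same construction gives the two sub-ranges of \cite[Theorem 2.2]{AMU}.

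\begin{Theorem}\label{sub}
Under the same hypotheses, with subscripts denoting fiberwise Fourier modes:
\begin{enumerate}
\item The range of $I_a^0$ consists of the functions $P_aw$ with
$w\in\cS_a^\infty(\p_+SM)$ and $w^\sharp_0=0$.
\item The range of $I_a^1$ over solenoidal one-forms consists of the functions
$P_aw$ with $w\in\cS_a^\infty(\p_+SM)$ and $w^\sharp_{-1}+w^\sharp_1$ exact.
\end{enumerate}
\end{Theorem}

The inversion formulas of \cite{AMU}, and the projection operators derived
from them, are separate results that we do not revisit.

\medskip
\noindent{\bf Outline and roadmap of proofs.} Section \ref{sec:prelim} fixes
notation and lists the classical facts that we quote. In Section
\ref{sec:surj} we solve $(X+a)u=F$ among functions with one-sided Fourier
series. In Section \ref{sec:proofs} we combine two such solutions, one on each
side, and deduce both theorems.

\section{Preliminaries}\label{sec:prelim}

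\subsection{Simple surfaces and transport equations}

The surface $M$ is diffeomorphic to a closed disc. It lies in the interior of
a simple surface $\tM$, which we regard as a domain in a closed Riemannian
surface $\Sigma$. The exit time $\tilde\tau$ of $\tM$ is smooth on
$S\tM^{\rm int}$. For these facts, see \cite[Chapter 3]{PSU4}. For
$\phi\in C_c^\infty(\tM^{\rm int})$, set
\[
 T\phi(x,v):=\int_{-\tilde\tau(x,-v)}^{\tilde\tau(x,v)}
 \phi(\gamma_{x,v}(t))\,dt,\qquad
 N\phi(x):=\frac1{2\pi}\int_{S_x\tM}T\phi(x,v)\,dv.
\]
Thus $T\phi$ is smooth on $SM$ and $XT\phi=0$. We quote three classical
results, none of which involves an attenuation.

\begin{enumerate}
\item[(A)] If $T\phi=0$, then $\phi=0$ (Mukhometov \cite{Mu}; see also
\cite[Chapter 4]{PSU4}).
\item[(B)] $N$ is a classical pseudodifferential operator of order $-1$ on
$\tM^{\rm int}$, with principal symbol $c|\xi|_g^{-1}$ for a constant $c>0$
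(\cite{PU1}; see also \cite[Chapter 8]{PSU4}).
\item[(C)] If $u\in C(SM)$ is constant along the flow and $u|_{\p SM}$ is
smooth, then $u$ is smooth (\cite{PU1}; see also \cite[Chapter 5]{PSU4}).
\end{enumerate}

For every $F\in C^\infty(SM)$, the equation $Xu=F$ has a smooth solution.
Indeed, extend $F$ smoothly to $S\tM$ and take
\begin{equation}\label{eq:R}
 u^F(x,v):=-\int_0^{\tilde\tau(x,v)}F(\varphi_t(x,v))\,dt,\qquad (x,v)\in SM.
\end{equation}

Fact (C) serves only to identify the domain of $P_a$. If
$w\in\cS_a^\infty(\p_+SM)$, then (C) applies to $e^{u^a}w^\sharp$, so
$w^\sharp$ is smooth. Conversely, a smooth solution $W$ of $(X+a)W=0$ equals
$w^\sharp$ for $w=W|_{\p_+SM}$. Hence
\begin{equation}\label{eq:S}
 \{w^\sharp:\ w\in\cS_a^\infty(\p_+SM)\}=\{W\in C^\infty(SM):\ (X+a)W=0\}.
\end{equation}
Finally, the fundamental theorem of calculus along geodesics gives
\begin{equation}\label{eq:ftc}
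 I_a\big((X+a)\psi\big)=B_a(\psi|_{\p SM}),\qquad \psi\in C^\infty(SM).
\end{equation}

\subsection{Fourier analysis on \texorpdfstring{$SM$}{SM}}\label{sec:fourier}

Fix a smooth unit vector field on the disc $M$, and let $\theta$ be the
oriented angle from it to $v$. This identifies $SM$ with $M\times S^1$. Every
$u\in C^\infty(SM)$ is the sum of its modes
$u_k\in\Omega_k:=e^{ik\theta}C^\infty(M)$. The modes decay rapidly in every
$C^m$ norm, so any subseries of $\sum_ku_k$ is smooth. We call $u$ {\em even}
or {\em odd} if it has only even or only odd modes. The Hilbert transform is
\[
 Hu:=-i\sum_{k\ge1}u_k+i\sum_{k\le-1}u_k.
\]
It acts on each fiber separately, and so commutes with restriction to
$\p SM$.

Let $\cO_{\ge k}$ be the space of $u\in C^\infty(SM)$ with $u_j=0$ for $j<k$,
and define $\cO_{\le k}$ likewise. Elements of $\cO_{\ge0}$ are called
{\em holomorphic}. We have
$\cO_{\ge j}\cdot\cO_{\ge k}\subset\cO_{\ge j+k}$. By the exponential series,
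$e^u$ is holomorphic whenever $u$ is, and even whenever $u$ is.

Put $X_\perp:=[X,\p_\theta]$. The operators
$\eta_\pm:=\frac12(X\pm iX_\perp)$ of Guillemin and Kazhdan \cite{GK} satisfy
\[
 X=\eta_++\eta_-,\qquad X_\perp=i(\eta_--\eta_+),\qquad
 \eta_\pm:\Omega_k\to\Omega_{k\pm1}.
\]
We identify functions $h$ on $M$ with elements of $\Omega_0$, and one-forms
$\beta$ with elements of $\Omega_{-1}\oplus\Omega_1$. The following pointwise
identities then hold (see \cite[Section 6]{PSU3}):
\begin{equation}\label{eq:dict}
 dh=Xh,\qquad \star dh=i(\eta_--\eta_+)h,\qquad
 \tfrac12\star d\beta=i(\eta_-\beta_1-\eta_+\beta_{-1}).
\end{equation}

\subsection{Decomposition of pairs}

Every smooth one-form can be written as
\begin{equation}\label{eq:hodge}
 \beta=dp+\star dh,\qquad p,h\in C^\infty(M),\quad p|_{\p M}=0.
\end{equation}
To see this, solve the Dirichlet problem $\Delta_gp=\operatorname{div}\beta$,
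$p|_{\p M}=0$. Then $\star(\beta-dp)$ is closed, hence exact on the disc $M$.
In particular, the solenoidal one-forms are exactly the forms $\star dh$.
Since $\cI_a[dp,ap]=0$ by \eqref{eq:ftc}, we obtain
\begin{equation}\label{eq:gauge}
 \cI_a[\beta,f]=\cI_a[\star dh,f-ap].
\end{equation}

\section{Surjectivity results for the transport operator}\label{sec:surj}

This section proves the following statement. Results of this type are known
\cite{SU,PSU1,BP}; the point here is to obtain it from (A) and (B) alone.

\begin{Theorem}\label{thm:surj}
For every $a\in C^\infty(M)$ and $k\in\Z$, the maps
\[
 X+a:\cO_{\ge k+1}\to\cO_{\ge k}\qquad\text{and}\qquad
 X+a:\cO_{\le -k-1}\to\cO_{\le -k}
\]
are surjective.
\end{Theorem}

\subsection{Prescribing the fiber average}

The next lemma is a restatement of \cite[Theorem 1.4]{PU1}. We include the
standard proof (cf.\ \cite[Chapter 8]{PSU4}).

\begin{Lemma}\label{lem:average}
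Given $F\in C^\infty(SM)$ and $q\in C^\infty(M)$, there is $u\in C^\infty(SM)$
with $Xu=F$ and $u_0=q$.
\end{Lemma}

\begin{proof}
Take a real $\chi\in C_c^\infty(\tM^{\rm int})$ equal to $1$ on $M$. On the
closed surface $\Sigma$, let $\Lambda:=(1-\Delta_g)^{-1/4}$ and
\[
 A:=\chi N\chi+(1-\chi)\Lambda^2(1-\chi).
\]
By (B), $A$ has principal symbol $(c\chi^2+(1-\chi)^2)|\xi|_g^{-1}$, so it is
elliptic. For $\phi\in C^\infty(\Sigma)$, Santal\'o's formula gives
\[
 (A\phi,\phi)_{L^2(\Sigma)}
 =\frac1{2\pi}\int_{\p_+S\tM}|T(\chi\phi)|^2\,\langle v,\nu\rangle
 +\|\Lambda(1-\chi)\phi\|_{L^2(\Sigma)}^2,
\]
where $\nu$ is the inward unit normal. Thus $A$ is formally self-adjoint, and
by (A), $A\phi=0$ forces $\chi\phi=(1-\chi)\phi=0$. By the Fredholm
alternative for elliptic operators on a closed manifold, $A$ maps
$C^\infty(\Sigma)$ onto itself.

With $u^F$ as in \eqref{eq:R}, we may therefore choose $\phi$ such that
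$A\phi=q-(u^F)_0$ on $M$. Since $A\phi=(T(\chi\phi))_0$ on $M$, the function
$u:=u^F+T(\chi\phi)$ has both properties.
\end{proof}

\subsection{Surjectivity of \texorpdfstring{$X+a$}{X+a}}

\begin{proof}[Proof of Theorem \ref{thm:surj}]
Complex conjugation exchanges the two assertions and replaces $a$ by $\bar a$,
so it suffices to prove the first.

\smallskip
\noindent{\bf Step 1.} {\em If $F\in\cO_{\ge-1}$ is odd, then $F=Xu$ for some
even $u\in\cO_{\ge0}$.}

Apply \eqref{eq:hodge} to the one-form $F_{-1}$ and take modes of degree
$-1$. By \eqref{eq:dict}, this gives $F_{-1}=\eta_-q$ with $q=p+ih$. By Lemma
\ref{lem:average}, there is a smooth $U$ with $XU=F$ and $U_0=q$. Let
$u:=\sum_{j\ge0}U_{2j}$. Then $Xu$ is odd and belongs to $\cO_{\ge-1}$, with
$(Xu)_{-1}=\eta_-q=F_{-1}$ and
\[
 (Xu)_{2j+1}=\eta_+U_{2j}+\eta_-U_{2j+2}=(XU)_{2j+1}=F_{2j+1},\qquad j\ge0.
\]
Hence $Xu=F$.

\smallskip
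\noindent{\bf Step 2.} {\em There is an odd, nowhere vanishing
$\zeta\in C^\infty(SM)$ such that $X\zeta=0$ and $\zeta^m\in\cO_{\ge m}$ for
all $m\in\Z$.}

Since $X(e^{i\theta})\in\Omega_0\oplus\Omega_2$, we have
$e^{-i\theta}X(e^{i\theta})\in\Omega_{-1}\oplus\Omega_1$. Step 1 provides an
even $\rho\in\cO_{\ge0}$ with $X\rho=-e^{-i\theta}X(e^{i\theta})$. Set
$\zeta:=e^{i\theta}e^{\rho}$. Then $\zeta$ is odd, $X\zeta=0$, and
$\zeta^m=e^{im\theta}e^{m\rho}\in\cO_{\ge m}$.

\smallskip
\noindent{\bf Step 3.} {\em The theorem holds for $a=0$.}

Let $F\in\cO_{\ge k}$, so that $\zeta^{-k-1}F\in\cO_{\ge-1}$. Write the odd
part of this function as $F'$ and its even part as $\zeta F''$. The even part
lies in $\cO_{\ge0}$, so both $F'$ and $F''$ are odd elements of
$\cO_{\ge-1}$. Step 1 gives $u',u''\in\cO_{\ge0}$ with $Xu'=F'$ and
$Xu''=F''$. Since $X\zeta=0$, the function
\[
 u:=\zeta^{k+1}(u'+\zeta u'')\in\cO_{\ge k+1}
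\]
satisfies $Xu=\zeta^{k+1}(F'+\zeta F'')=F$.

\smallskip
\noindent{\bf Step 4.} {\em The theorem holds for every $a$.}

By Step 3, there is $\lambda\in\cO_{\ge1}$ with $X\lambda=a$. Given
$F\in\cO_{\ge k}$, we have $e^\lambda F\in\cO_{\ge k}$, so Step 3 also gives
$y\in\cO_{\ge k+1}$ with $Xy=e^\lambda F$. Then
$u:=e^{-\lambda}y\in\cO_{\ge k+1}$ and $(X+a)u=e^{-\lambda}Xy=F$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{sub}}\label{sec:proofs}

We first recover the factorization of $P_a$ used in \cite{PU2,PSU3,AMU}. Let
$w\in\cS_a^\infty(\p_+SM)$, and split the smooth function $W:=w^\sharp$ as
$W^-+W_0+W^+$, with $W^-\in\cO_{\le-1}$ and $W^+\in\cO_{\ge1}$. The equation
$(X+a)W=0$ reads $\eta_+W_{k-1}+aW_k+\eta_-W_{k+1}=0$ for all $k$. It follows
that
\[
 (X+a)W^\pm=\eta_\mp W_{\pm1}-\eta_\pm W_0.
\]
Since $HW=-i(W^+-W^-)$, we get
\[
 -(X+a)HW=i(\eta_--\eta_+)W_0+i(\eta_-W_1-\eta_+W_{-1}).
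\]
Applying $I_a$ and using \eqref{eq:ftc} and \eqref{eq:dict}, we arrive at
\begin{equation}\label{eq:factor}
 P_aw=-\cI_a\big[\star dw^\sharp_0,\
 \tfrac12\star d(w^\sharp_{-1}+w^\sharp_1)\big].
\end{equation}
It remains to prescribe the two entries on the right.

\begin{Proposition}\label{prop:prescribe}
For all $h,f\in C^\infty(M)$, there is $w\in\cS_a^\infty(\p_+SM)$ such that
\[
 w^\sharp_0=h\qquad\text{and}\qquad
 \tfrac12\star d(w^\sharp_{-1}+w^\sharp_1)=f.
\]
Consequently, $\cI_a[\star dh,f]=P_a(-w)$.
\end{Proposition}

\begin{proof}
By Theorem \ref{thm:surj} with $k=0$, there are $W^+\in\cO_{\ge1}$ and
$W^-\in\cO_{\le-1}$ such that
\begin{equation}\label{eq:halves}
 (X+a)W^\pm=-\eta_\pm h-\tfrac12(ah\pm if).
\end{equation}
The two right-hand sides add up to $-(X+a)h$. Hence $W:=W^-+h+W^+$ is a smooth
solution of $(X+a)W=0$ with $W_0=h$. By \eqref{eq:S}, $W=w^\sharp$ for some
$w\in\cS_a^\infty(\p_+SM)$. The zeroth mode of \eqref{eq:halves} is
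$\eta_\mp W_{\pm1}=-\frac12(ah\pm if)$, so
\[
 \tfrac12\star d(W_{-1}+W_1)=i(\eta_-W_1-\eta_+W_{-1})=f.
\]
The last assertion follows from \eqref{eq:factor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{eq:factor}, every $P_aw$ is in the range of $\cI_a$. Conversely, by
\eqref{eq:gauge}, every element of that range has the form
$\cI_a[\star dh,f]$, and so is in the range of $P_a$ by Proposition
\ref{prop:prescribe}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
{\bf Claim (1).} If $w_0^\sharp=0$, then $P_aw$ is in the range of $I_a^0$ by
\eqref{eq:factor}. The converse is Proposition \ref{prop:prescribe} with
$h=0$.

\smallskip
\noindent{\bf Claim (2).} If $w^\sharp_{-1}+w^\sharp_1$ is exact, then
$P_aw=-I_a^1(\star dw_0^\sharp)$ by \eqref{eq:factor}. Conversely, write a
solenoidal one-form as $\star dh$ and apply Proposition \ref{prop:prescribe}
with $f=0$. The resulting one-form $w^\sharp_{-1}+w^\sharp_1$ is closed, hence
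exact.
\end{proof}

\begin{Remark}
The surjectivity of the adjoint \cite[Theorem 4.2]{AMU}, on which the original
proof is based, was not needed above, but it also follows from Theorem
\ref{thm:surj}. For $\cI_{-\bar a}^*$, it amounts to the following statement:
if $\phi\in\Omega_{-1}\oplus\Omega_0\oplus\Omega_1$ satisfies
$((X+a)\phi)_0=0$, then some smooth solution of $(X+a)W=0$ has $W_k=\phi_k$
for $|k|\le1$. To prove it, write $(X+a)\phi=G^++G^-$ with
$G^+\in\cO_{\ge1}$ and $G^-\in\cO_{\le-1}$. Solve $(X+a)U^\pm=G^\pm$ with
$U^+\in\cO_{\ge2}$ and $U^-\in\cO_{\le-2}$, and take $W:=\phi-U^+-U^-$.
\end{Remark}

\end{document}
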